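\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\dif}{\,\mathrm{d}}
\newcommand*{\Scales}{\mathbf{S}}

\begin{document}
\title[Simplex Hilbert transform by differencing]{Cancellation for the simplex Hilbert transform by differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Zorin-Kranich's theorem that the simplex Hilbert transform, truncated to $N$ scales, has norm $o(N)$.
It yields the bound $O(N^{1-\epsilon})$ for every Calder\'on--Zygmund kernel throughout the open H\"older range, and it recovers the exponent obtained by Durcik, Kova\v{c}, and Thiele for the kernel $1/t$.
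The idea is that the inner product of one scale with the sum of all finer scales is, up to a bounded error, an average of simplex Hilbert transforms in one dimension less.
\end{abstract}
\maketitle

\section{Introduction}
For $n\geq 1$, a kernel $\kappa\in L^{1}(\R)$, and functions $F_{0},\dots,F_{n}:\R^{n}\to\C$ put
\[
\Lambda_{\kappa}(F_{0},\dots,F_{n})
:=
\int_{\R^{n+1}} \prod_{i=0}^{n}F_{i}(x_{(i)})\, \kappa(\Sigma x) \dif x.
\]
Here $\Sigma x$ is the sum of the coordinates of $x=(x_{0},\dots,x_{n})$, and $x_{(i)}$ is $x$ with the entry $x_{i}$ deleted.
We call $p=(p_{0},\dots,p_{n})$ a \emph{H\"older tuple} if $1<p_{i}<\infty$ and $\sum_{i}1/p_{i}=1$, and we write $\|\Lambda_{\kappa}\|_{p}$ for the norm of the form on $L^{p_{0}}\times\dots\times L^{p_{n}}$.
The dimension is always read off from the length of $p$.
This norm has two elementary properties:
\begin{equation}
\label{eq:basic}
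\|\Lambda_{\kappa}\|_{p}\leq\|\kappa\|_{1},
\qquad
\|\Lambda_{\kappa(\cdot+y)}\|_{p}=\|\Lambda_{\kappa}\|_{p}
\quad (y\in\R).
\end{equation}
For the first, substitute $x_{0}=t-x_{1}-\dots-x_{n}$ and use H\"older's inequality for fixed $t$; each of the maps $(x_{1},\dots,x_{n})\mapsto x_{(i)}$ preserves measure.
For the second, replace $x_{0}$ by $x_{0}-y$, which only translates $F_{1},\dots,F_{n}$.

Let $K$ be a Calder\'on--Zygmund kernel on $\R$.
By this we mean a tempered distribution with $\|\hat K\|_{\infty}\leq 1$ whose restriction to $\R\setminus\{0\}$ is a differentiable function obeying $|K(t)|\leq|t|^{-1}$ and $|K'(t)|\leq|t|^{-2}$.
Fix a smooth even function $\phi$, supported in $\{1\leq|t|\leq4\}$, whose dilates $\phi(2^{-k}\cdot)$, $k\in\Z$, sum to $1$ off the origin.
For a finite nonempty interval $\Scales\subset\Z$ set
\[
\psi_{k}(t):=\phi(2^{-k}t)K(t),
\qquad
\psi_{\Scales}:=\sum_{k\in\Scales}\psi_{k},
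\qquad
\Lambda_{\Scales}:=\Lambda_{\psi_{\Scales}}.
\]
The last object is the \emph{truncated simplex Hilbert transform}.
All constants, including those implicit in $\lesssim$, depend on $\phi$ alone.
The function $\psi_{k}$ is supported in $\{|t|\leq 2^{k+2}\}$ and satisfies $|\psi_{k}|\lesssim 2^{-k}$ and $|\psi_{k}'|\lesssim 2^{-2k}$.
It is therefore Lipschitz, and
\begin{equation}
\label{eq:psi}
\|\psi_{k}\|_{1}\lesssim 1,
\qquad
\|\psi_{k}'\|_{1}\lesssim 2^{-k},
\qquad
\int|t\psi_{k}(t)|\dif t\lesssim 2^{k}.
\end{equation}
In particular \eqref{eq:basic} gives the trivial bound $\|\Lambda_{\Scales}\|_{p}\lesssim|\Scales|$.
Zorin-Kranich \cite[Theorem 1.3]{ZK17}, generalizing work of Tao \cite{Tao16} on the multilinear Hilbert transform, improved it to $o_{n,p}(|\Scales|)$ for all $n$ and all H\"older tuples $p$.
We give an elementary proof of his theorem in the following quantitative form.

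\begin{theorem}
\label{thm:main}
For every $n\geq1$ and every H\"older tuple $p=(p_{0},\dots,p_{n})$,
\[
\|\Lambda_{\Scales}\|_{p}\lesssim|\Scales|^{1-\epsilon},
\qquad\text{where }
\epsilon=2^{1-n}\min_{i}p_{i}^{-1}.
\]
For $p=(2^{n},2^{n},2^{n-1},\dots,2)$ one can take $\epsilon=2^{1-n}$.
\end{theorem}

The proof in \cite{ZK17} combines Gowers's Hilbert space regularity lemma with a tree estimate and a tree selection argument.
A power saving in all dimensions was first obtained by Durcik, Kova\v{c}, and Thiele \cite{DKT19}, after the case $n=2$ in \cite{DKST19}.
They treat $K(t)=1/t$, with the same special tuple and the same exponent $1-2^{1-n}$, and they remark that their method could be adapted to other kernels.
Their induction runs through two families of auxiliary forms with Gaussian weights, and it alternates the Cauchy--Schwarz inequality with Gaussian domination and an integration by parts identity.
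Related methods give norm-variation bounds for multiple ergodic averages \cite{vD26}.

Our argument needs neither a decomposition of the functions nor auxiliary forms.
We remove $F_{n}$ by the Cauchy--Schwarz inequality, which doubles the variable $x_{n}$.
Once both copies of $x_{n}$ are fixed, what remains is again a simplex form, in dimension $n-1$, whose kernel is a product of two kernels.
If one of these lives at scale $k$ and the other at scales at most $k$, then the first can be replaced by a constant at a total cost of $O(1)$.
So the theorem itself can serve as the inductive hypothesis.

Several ingredients have precedents.
The induction on $n$, in which functions that omit a variable are absorbed into the $F_{i}$, comes from the treatment of the structured term in \cite{ZK17}.
The initial use of Cauchy--Schwarz is as in \cite{DKT19}, and both papers interpolate with the trivial bound.
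That a long average looks structured to much shorter averages is a key idea in the ergodic theorems of Tao \cite{Tao08} and Walsh \cite{Wal12}.
The differencing is that of Weyl and van der Corput, and the doubling of exponents recalls the proof of $L^{p}$ bounds for the Hilbert transform through Cotlar's identity \cite{Cot55}.
What appears to be new is that these ideas close up into a direct recursion for the norms, Proposition~\ref{prop:recursion}.

Section~\ref{sec:differencing} contains the differencing step.
In Section~\ref{sec:sum} we sum over the scales and prove Theorem~\ref{thm:main}.
Beyond H\"older's inequality, the proof uses only Plancherel's theorem, for $n=1$, and multilinear Riesz--Thorin interpolation, to pass from one tuple to all.
Appendix~\ref{sec:hilbert}, which is not needed for the theorem, feeds recent bounds for the triangular Hilbert transform into the recursion.

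\section{The differencing lemma}
\label{sec:differencing}
Let $n\geq2$, let $p=(p_{0},\dots,p_{n-1})$ be a H\"older tuple for dimension $n-1$, and let $F_{0},\dots,F_{n-1}\in C_{c}(\R^{n})$ satisfy $\|F_{i}\|_{2p_{i}}\leq1$.
For $\kappa\in C_{c}(\R)$ and $x=(x_{0},\dots,x_{n-1})\in\R^{n}$ define
\[
T_{\kappa}(x):=\int_{\R}\prod_{i=0}^{n-1}F_{i}(x_{(i)},y)\,\kappa(\Sigma x+y)\dif y,
\]
so that
\begin{equation}
\label{eq:duality}
\Lambda_{\kappa}(F_{0},\dots,F_{n})=\int_{\R^{n}}T_{\kappa}F_{n}.
\end{equation}
Since $n\geq 2$, the product of the $F_{i}(x_{(i)},y)$ has compact support in $(x,y)$.
Thus $T_{\kappa}\in L^{2}(\R^{n})$, and Fubini's theorem applies freely below.

\begin{lemma}
\label{lem:differencing}
Let $\alpha,\beta\in C_{c}(\R)$ and put $\kappa_{h}(t):=\alpha(t)\overline{\beta(t+h)}$.
Then
\[
|\langle T_{\alpha},T_{\beta}\rangle|\leq\int_{\R}\|\Lambda_{\kappa_{h}}\|_{p}\dif h.
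\]
\end{lemma}
The integrand is continuous in $h$ by \eqref{eq:basic}.
\begin{proof}
Call the variable of integration $y$ in $T_{\alpha}$ and $y+h$ in $T_{\beta}$, and define functions of $z\in\R^{n-1}$ by
\[
G_{i}^{y,h}(z):=F_{i}(z,y)\overline{F_{i}(z,y+h)}.
\]
Then
\[
\langle T_{\alpha},T_{\beta}\rangle
=
\int_{\R}\int_{\R}\Big(\int_{\R^{n}}\prod_{i=0}^{n-1}G_{i}^{y,h}(x_{(i)})\,\kappa_{h}(\Sigma x+y)\dif x\Big)\dif y\dif h.
\]
The expression in parentheses is $\Lambda_{\kappa_{h}(\cdot+y)}(G_{0}^{y,h},\dots,G_{n-1}^{y,h})$.
By the translation invariance in \eqref{eq:basic}, its modulus is at most $\|\Lambda_{\kappa_{h}}\|_{p}\prod_{i}\|G_{i}^{y,h}\|_{p_{i}}$.
For each $h$, H\"older's inequality in $y$ followed by the Cauchy--Schwarz inequality gives
\begin{align*}
\int_{\R}\prod_{i=0}^{n-1}\|G_{i}^{y,h}\|_{p_{i}}\dif y
&\leq
\prod_{i=0}^{n-1}\Big(\iint|F_{i}(z,y)F_{i}(z,y+h)|^{p_{i}}\dif z\dif y\Big)^{1/p_{i}}\\
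&\leq
\prod_{i=0}^{n-1}\|F_{i}\|_{2p_{i}}^{2}\leq1.
\qedhere
\end{align*}
\end{proof}

\begin{corollary}
\label{cor:freeze}
If $\alpha,\beta\in C_{c}(\R)$ and $\beta$ is Lipschitz, then
\[
|\langle T_{\alpha},T_{\beta}\rangle|
\leq
\|\beta\|_{1}\|\Lambda_{\alpha}\|_{p}+\|\beta'\|_{1}\int|t\alpha(t)|\dif t.
\]
\end{corollary}
\begin{proof}
Compare $\kappa_{h}$ with $\overline{\beta(h)}\alpha$ and apply the $L^{1}$ bound in \eqref{eq:basic} to the difference:
\[
\|\Lambda_{\kappa_{h}}\|_{p}
\leq
|\beta(h)|\,\|\Lambda_{\alpha}\|_{p}+\int|\alpha(t)|\,|\beta(t+h)-\beta(h)|\dif t.
\]
Integrate in $h$, using $\int|\beta(t+h)-\beta(h)|\dif h\leq|t|\,\|\beta'\|_{1}$, and apply Lemma~\ref{lem:differencing}.
\end{proof}

\section{Summation over scales}
\label{sec:sum}
Write $\Scales_{k}:=\Scales\cap(-\infty,k]$.
To a H\"older tuple $p=(p_{0},\dots,p_{n-1})$ associate the longer H\"older tuple
\[
p^{+}:=(2p_{0},\dots,2p_{n-1},2).
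\]

\begin{proposition}
\label{prop:recursion}
There is a constant $C_{0}$ such that, for all $n\geq2$ and all H\"older tuples $p=(p_{0},\dots,p_{n-1})$,
\[
\|\Lambda_{\Scales}\|_{p^{+}}^{2}
\leq
C_{0}\sum_{k\in\Scales}\big(\|\Lambda_{\Scales_{k}}\|_{p}+1\big).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:duality}, the Cauchy--Schwarz inequality, and density, it is enough to bound $\|T_{\psi_{\Scales}}\|_{2}^{2}$ for $F_{0},\dots,F_{n-1}$ as in Section~\ref{sec:differencing}.
Let $U_{k}:=T_{\psi_{\Scales_{k}}}$, with $U_{k}=0$ for $k<\min\Scales$.
For $k\in\Scales$ we have $U_{k-1}=U_{k}-T_{\psi_{k}}$, and hence
\[
\|U_{k}\|_{2}^{2}-\|U_{k-1}\|_{2}^{2}
=
2\operatorname{Re}\langle U_{k},T_{\psi_{k}}\rangle-\|T_{\psi_{k}}\|_{2}^{2}
\leq
2|\langle U_{k},T_{\psi_{k}}\rangle|.
\]
Corollary~\ref{cor:freeze} with $\alpha=\psi_{\Scales_{k}}$ and $\beta=\psi_{k}$, together with \eqref{eq:psi}, gives
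\[
|\langle U_{k},T_{\psi_{k}}\rangle|
\lesssim
\|\Lambda_{\Scales_{k}}\|_{p}+2^{-k}\sum_{j\leq k}2^{j}
=
\|\Lambda_{\Scales_{k}}\|_{p}+2.
\]
Now sum over $k\in\Scales$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q^{(1)}:=(2,2)$ and $q^{(n)}:=(q^{(n-1)})^{+}$, so that $q^{(n)}=(2^{n},2^{n},2^{n-1},\dots,2)$.
We show by induction on $n$ that, for all $\Scales$,
\begin{equation}
\label{eq:special}
\|\Lambda_{\Scales}\|_{q^{(n)}}\leq C|\Scales|^{1-2^{1-n}}.
\end{equation}
The function $\chi:=1-\sum_{k\geq0}\phi(2^{-k}\cdot)$ is smooth and supported in $[-2,2]$.
We take $C:=\max(1,2C_{0},2\|\hat\chi\|_{1})$, where $\hat f(\xi)=\int f(t)e^{-2\pi it\xi}\dif t$.

If $\Scales=\Z\cap[a,b)$ with $a,b\in\Z$, then
\begin{equation}
\label{eq:chi}
\psi_{\Scales}=\big(\chi(2^{-b}\cdot)-\chi(2^{-a}\cdot)\big)K.
\end{equation}
So $\hat\psi_{\Scales}$ is the convolution of $\hat K$ with a function of $L^{1}$ norm at most $2\|\hat\chi\|_{1}$, and $\|\hat\psi_{\Scales}\|_{\infty}\leq C$.
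For $n=1$ we have $\Lambda_{\Scales}(F_{0},F_{1})=\int F_{0}\cdot(\psi_{\Scales}*F_{1}(-\,\cdot))$, and \eqref{eq:special} follows from Plancherel's theorem.
For $n\geq2$, Proposition~\ref{prop:recursion} and the inductive hypothesis for the intervals $\Scales_{k}$ give
\[
\|\Lambda_{\Scales}\|_{q^{(n)}}^{2}
\leq
C_{0}|\Scales|\big(C|\Scales|^{1-2^{2-n}}+1\big)
\leq
2C_{0}C|\Scales|^{2-2^{2-n}}
\leq
\big(C|\Scales|^{1-2^{1-n}}\big)^{2}.
\]
This proves \eqref{eq:special}.

Finally, let $p=(p_{0},\dots,p_{n})$ be any H\"older tuple.
Put $q:=q^{(n)}$ and $\theta:=\min_{i}1/p_{i}\in(0,1)$, and define $r$ by
\[
\frac1{p_{i}}=\frac{\theta}{q_{i}}+\frac{1-\theta}{r_{i}},
\qquad i=0,\dots,n.
\]
The numbers $1/r_{i}$ sum to $1$, and they are positive because $\theta/q_{i}<\theta\leq1/p_{i}$.
Hence $r$ is a H\"older tuple.
The multilinear Riesz--Thorin theorem \cite[Theorems 4.4.1 and 5.1.1]{BL76} states that, for exponents related in this way, every multilinear form on complex Lebesgue spaces satisfies $\|\Lambda\|_{p}\leq\|\Lambda\|_{q}^{\theta}\|\Lambda\|_{r}^{1-\theta}$.
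Using \eqref{eq:special} at $q$ and the trivial bound at $r$, we obtain
\[
\|\Lambda_{\Scales}\|_{p}
\lesssim
|\Scales|^{\theta(1-2^{1-n})}|\Scales|^{1-\theta}
=
|\Scales|^{1-2^{1-n}\theta}.
\qedhere
\]
\end{proof}

\appendix
\section{The Hilbert kernel}
\label{sec:hilbert}
Proposition~\ref{prop:recursion} passes any improvement in one dimension on to all higher dimensions.
We illustrate this for $K=\mathrm{p.v.}\,1/t$, which is a Calder\'on--Zygmund kernel up to a constant factor.
Let $K_{u,v}(t):=t^{-1}1_{u<|t|<v}$.
According to the recent preprint \cite{OAI26}, the triangular Hilbert transform satisfies
\begin{equation}
\label{eq:triangular}
\sup_{0<u<v<\infty}\|\Lambda_{K_{u,v}}\|_{(3,3,3)}<\infty;
\end{equation}
see also \cite[Theorem B and (1.6)]{LLWW26}, which covers all H\"older triples.
Taking this as an input doubles the saving in the exponent of \eqref{eq:special}.

\begin{corollary}
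Assume \eqref{eq:triangular}.
For $K=\mathrm{p.v.}\,1/t$ and $n\geq2$, let $p$ be the tuple obtained from $(3,3,3)$ by applying the operation $(\cdot)^{+}$ exactly $n-2$ times.
Then
\[
\|\Lambda_{\Scales}\|_{p}\lesssim|\Scales|^{1-2^{2-n}}.
\]
In particular $\|\Lambda_{\Scales}\|_{(6,6,6,2)}\lesssim|\Scales|^{1/2}$.
\end{corollary}
\begin{proof}
Since $\chi$ is even, $\chi(t)=-\int_{0}^{\infty}\chi'(s)1_{|t|<s}\dif s$.
Inserting this in \eqref{eq:chi} gives
\[
\psi_{\Scales}=-\int_{0}^{\infty}\chi'(s)K_{2^{a}s,2^{b}s}\dif s,
\]
so the case $n=2$ follows from \eqref{eq:triangular}.
For $0<\delta\leq1$, Proposition~\ref{prop:recursion} turns a bound $C|\Scales|^{1-\delta}$ at $p$ into the bound $C|\Scales|^{1-\delta/2}$ at $p^{+}$ once $C$ is large enough, exactly as in the proof of \eqref{eq:special}.
Apply this $n-2$ times, starting from $\delta=1$.
\end{proof}

\end{document}
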